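\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usetikzlibrary{arrows}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\mMR}{\mathfrak{m}\mathrm{MR}}
\newcommand{\MMR}{\mathfrak{M}\mathrm{MR}}
\newcommand{\mQSym}{\mathfrak{m}\mathrm{QSym}}
\newcommand{\MNSym}{\mathfrak{M}\mathrm{NSym}}
\newcommand{\mSym}{\mathfrak{m}\mathrm{Sym}}
\newcommand{\MSym}{\mathfrak{M}\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
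\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}

\title[Cancellation-free antipode formulas]{Cancellation-free antipode formulas for
multi-permutations and affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05E05; Secondary 16T30, 14M15}

\begin{document}

\begin{abstract}
Patrias found combinatorial formulas for the antipode in four of the six $K$-theoretic Hopf
algebras of Lam and Pylyavskyy. We extend her results in two directions. We give a
cancellation-free formula for the antipode of every Schubert class in the torus-equivariant
$K$-theory and $K$-homology of the affine Grassmannian of any simple, simply connected group, and
we determine exactly which coefficients are nonzero. This includes the antipode of the
$K$-$k$-Schur functions. Patrias's formula for stable Grothendieck polynomials is the stable,
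non-equivariant case in type $A$. We also give cancellation-free formulas, in a monomial basis and
its dual, for the two remaining Hopf algebras of Lam and Pylyavskyy.
\end{abstract}

\maketitle

\section{Introduction}

The antipode of a Hopf algebra is determined by the product and the coproduct. In most examples
from combinatorics it can be computed from an alternating sum due to Takeuchi \cite{Ta}, but nearly
all of the terms in this sum tend to cancel. One therefore looks for formulas in which no
cancellation is left.

Lam and Pylyavskyy \cite{LP} studied $K$-theoretic versions of the Hopf algebras of permutations,
of quasisymmetric and noncommutative symmetric functions, and of symmetric functions. These form
three dual pairs, which are the rows of Figure~\ref{fig:six}.

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\node (A) at (-1.3,0) {$\MSym$};   \node (B) at (1.3,0) {$\mSym$};
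\node (C) at (-1.3,1) {$\MNSym$};  \node (D) at (1.3,1) {$\mQSym$};
\node (E) at (-1.3,2) {$\MMR$};    \node (F) at (1.3,2) {$\mMR$};
\path[->>] (F) edge (D) (C) edge (A);
\path[right hook->] (B) edge (D) (C) edge (E);
\draw (A) -- (B) (C) -- (D) (E) -- (F);
\end{tikzpicture}
\end{center}
\caption{The three dual pairs of Lam and Pylyavskyy}
\label{fig:six}
\end{figure}

Patrias \cite{Pa} gave cancellation-free antipode formulas for the two lower rows. In the middle
row her coefficients count mergings of ribbons. In the bottom row she proved that the stable
Grothendieck polynomials satisfy
\begin{equation}\label{eq:patrias}
S(G_\mu)=(-1)^{|\mu|}\sum_\lambda P^{\mu^t}_\lambda\,G_\lambda,
\end{equation}
where $P^\mu_\lambda$ counts the restricted plane partitions of shape $\lambda/\mu$. Benedetti and
Sagan \cite{BS} derived the formula for $\mQSym$ from a sign-reversing involution. Yeliussizov
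\cite{Ye} expressed the conjugate of $G_\lambda$ through a change of variables, and Lewis and
Marberg \cite{LM,Ma2} studied antipodes in shifted analogues of these algebras. For the top row we
know of no earlier formula other than Takeuchi's.

The bottom row is a limiting case of a much larger family. For every simple, simply connected
group $\mathbf G$, the equivariant $K$-homology and $K$-theory of its affine Grassmannian are dual
Hopf algebras with Schubert bases. Lam, Schilling and Shimozono \cite{LSS} described them
algebraically. For $\mathbf G=SL_{k+1}$ they identified the non-equivariant Schubert classes with
the $K$-$k$-Schur functions and the affine stable Grothendieck polynomials. The bases of $\MSym$
and $\mSym$ appear when $k$ is large \cite{Mo,BMS}.

Our main result, Theorem~\ref{thm:main}, is a cancellation-free antipode formula for this whole
family, in the Schubert basis and with the torus action included. Without the torus action it reads
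\[
S(G_u)=(-1)^{\ell(u)}\sum_v N(u,v^*)\,G_v .
\]
Here $v\mapsto v^*$ is a diagram automorphism, and $N(u,v)$ is the number of Lakshmibai--Seshadri
paths of shape $\rho$ with initial direction $v$ and final direction $u$. The proof reduces the
antipode to the Chevalley formula of Pittie and Ram \cite{PR}, in the Kac--Moody form due to Lenart
and Shimozono \cite{LS}. In Theorem~\ref{thm:support} we find all of the nonzero coefficients. In
the stable range of type $A$ the paths turn out to be the restricted plane partitions, and we
recover \eqref{eq:patrias}.

Our second result, Theorem~\ref{thm:MR}, is a cancellation-free antipode formula for $\MMR$ and
$\mMR$. It extends the formula of Aguiar and Sottile \cite{AS} for permutations, and it implies
Patrias's formulas for the middle row. All six algebras in Figure~\ref{fig:six} thus have
cancellation-free antipode formulas.

\begin{remark}
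Like the formula of Aguiar and Sottile, Theorem~\ref{thm:MR} uses a monomial basis. We do not
obtain a cancellation-free formula in the basis of multi-permutations itself. We do show, in
Proposition~\ref{prop:nogo}, that the sign rule which Patrias found for ribbons fails in that basis
and in every basis made of nonnegative combinations of it.
\end{remark}

Section~\ref{sec:basics} collects the facts about antipodes that we use. Section~\ref{sec:MR}
treats $\MMR$ and $\mMR$. In Section~\ref{sec:Gr} we describe the Hopf algebras of an affine
Grassmannian, and in Section~\ref{sec:anti} we compute their antipodes. The last two sections do
not depend on Section~\ref{sec:MR}.

\section{Hopf algebra basics}\label{sec:basics}

Let $A$ be a bialgebra over a commutative ring, with unit $\eta$, coproduct $\Delta$ and counit
$\epsilon$. The convolution of two linear maps $f,g:A\to A$ is given by
$(f*g)(a)=\sum f(a_1)g(a_2)$, where $\Delta(a)=\sum a_1\otimes a_2$. The \emph{antipode} $S$ is the
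convolution inverse of the identity map. It satisfies $S(ab)=S(b)S(a)$. If each element of $A$ is
killed by all high convolution powers of $\mathrm{id}-\eta\epsilon$, then we have Takeuchi's formula
\begin{equation}\label{eq:takeuchi}
S=\sum_{r\ge0}(-1)^r(\mathrm{id}-\eta\epsilon)^{*r}.
\end{equation}

Our Hopf algebras come in pairs. One member is a free module with a basis $\{a_i\}$. The other is
its full linear dual, which consists of the possibly infinite linear combinations of the dual
elements $b_i$. We call $\{b_i\}$ a \emph{continuous basis}. The structure maps of the dual are the
transposed maps, so that
\begin{equation}\label{eq:transpose}
S(a_i)=\sum_j c_{ij}a_j\quad\text{for all $i$}\qquad\Longleftrightarrow\qquad
S(b_j)=\sum_i c_{ij}b_i\quad\text{for all $j$.}
\end{equation}

A formula that expands $S(a_i)$ as a sum of multiples of basis elements is
\emph{cancellation-free} if no nonempty collection of its terms adds up to zero.

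\section{The Hopf algebras of multi-permutations}\label{sec:MR}

\subsection{Multi-permutations and Hopf structure}

A word is \emph{packed} if its set of letters is $[n]=\{1,\dots,n\}$ for some $n\ge0$. An
\emph{$\m$-permutation} is a packed word in which adjacent letters are distinct. For a word $w$ in
a totally ordered alphabet, let $\pk(w)$ be the packed word whose letters are in the same relative
order. Let $\red(w)$ be the $\m$-permutation obtained from $\pk(w)$ by shrinking every run of equal
letters to one letter. For instance, $\pk(5525)=2212$ and $\red(5525)=212$. We write $w|_A$ for the
subword in the set of positions $A$. We write $w^{\le i}$ and $w^{>i}$ for the subwords formed by
the letters that are at most $i$ and greater than $i$.

The $\m$-permutations form a continuous basis of $\mMR$ over $\Z$ \cite[Section~4]{LP}. The product
of $u$ and $v$ is the sum of the $\m$-permutations $w$ with $\red(w^{\le i})=u$ and
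$\red(w^{>i})=v$, where $i=\max u$. The coproduct of $w=w_1\cdots w_n$ is
\[
\sum_{j=0}^n \pk(w_1\cdots w_j)\otimes\pk(w_{j+1}\cdots w_n)
+\sum_{j=1}^n \pk(w_1\cdots w_j)\otimes\pk(w_{j}\cdots w_n).
\]
The dual Hopf algebra $\MMR$ has the basis $\{F_u\}$ dual to the $\m$-permutations. For an
arbitrary word $w$ we put $F_w=F_{\red(w)}$. With this convention the structure maps look like
those of the Hopf algebra of packed words; compare \cite{Ma1}.

\begin{lemma}\label{lem:F}
For packed words $u$, $v$ and $w$ we have
\[
F_uF_v=\sum F_{u'v'},\qquad \Delta(F_w)=\sum_{i=0}^{\max w}F_{w^{\le i}}\otimes F_{w^{>i}},
\]
where the first sum is over the packed words $u'v'$ with $\pk(u')=u$ and $\pk(v')=v$.
\end{lemma}

\begin{proof}
Doubling a letter of $u$, $v$ or $w$ changes neither side of these formulas, so we may assume that
all three are $\m$-permutations. The second formula is then the transpose of the product of $\mMR$.
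In the first formula, the words $u'v'$ without a repeated letter at the junction account for the
first sum in the coproduct of $\mMR$. The other words, with one of the two repeated letters deleted,
account for the second sum.
\end{proof}

\subsection{A new basis for $\MMR$}

For words $w$ and $u$ of the same length, write $w\preceq u$ if
\[
\sgn(w_i-w_j)\le\sgn(u_i-u_j)\qquad\text{for all $i<j$.}
\]
In other words, for $i<j$ we ask that $u_i<u_j$ imply $w_i<w_j$, and that $u_i=u_j$ imply
$w_i\le w_j$. On packed words this is the partial order introduced in \cite{KLNPS}.

\begin{definition}
For any word $u$, let $H_u=\sum F_w$, where the sum is over all packed words $w\preceq u$.
\end{definition}

\begin{example}
We have $H_{12}=F_{12}$, $H_{11}=F_{12}+F_1$ and $H_{21}=F_{21}+F_{12}+F_1$. In particular, $H_u$
need not equal $H_{\red(u)}$.
\end{example}

Let $u\ominus v$ be the word obtained by adding $\max\pk(v)$ to each letter of $\pk(u)$ and then
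appending $\pk(v)$. A nonempty word $w$ is \emph{indecomposable} if $\pk(w)$ is not $u\ominus v$
with $u$ and $v$ nonempty. Every packed word $w$ has a unique factorization into indecomposable
packed words: cut wherever all of the letters on the left exceed all of the letters on the right.
Let $c(w)$ be the number of factors.

For a word $u$ of length $n$, let $\Pi_u$ be the partial order on $[n]$ in which $i$ is below $j$ if
$i<j$ and $u_i\le u_j$. The next proposition adapts known properties of the corresponding sums in
the Hopf algebra of packed words \cite{NT,FP}.

\begin{proposition}\label{prop:H}
The elements $H_u$ indexed by $\m$-permutations form a basis of $\MMR$. For all words $u$ and $v$,
\[
H_uH_v=H_{u\ominus v}\qquad\text{and}\qquad \Delta(H_u)=\sum_A H_{u|_A}\otimes H_{u|_{A^c}},
\]
where $A$ runs over the lower order ideals of $\Pi_u$ and $A^c$ is the complement of $A$.
\end{proposition}

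\begin{proof}
If $u$ is an $\m$-permutation, then $H_u-F_u$ is a sum of elements $F_w$ indexed by
$\m$-permutations $w$ that are shorter than $u$ or satisfy $w\prec u$. The first claim follows by
unitriangularity.

The relation $w\preceq u\ominus v$ puts no condition on a pair of positions with one member in
each factor. Thus the product formula follows from Lemma~\ref{lem:F}.

The terms of $\Delta(H_u)$ are indexed by the pairs $(w,i)$ with $w\preceq u$ packed and
$0\le i\le\max w$. Without the condition $w\preceq u$, such a pair is equivalent to the set
$A=\{j: w_j\le i\}$ together with the two packed words $\pk(w|_A)$ and $\pk(w|_{A^c})$. The
conditions that $w\preceq u$ puts on pairs inside $A$ or inside $A^c$ say that $w|_A\preceq u|_A$ and
$w|_{A^c}\preceq u|_{A^c}$. The conditions on the remaining pairs say that no element of $A^c$ is
below an element of $A$ in $\Pi_u$.
\end{proof}

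Let $\{\mathcal M_u\}$ be the continuous basis of $\mMR$ dual to $\{H_u\}$. By analogy with
\cite{AS}, we call it the \emph{monomial basis}.

A subword of an $\m$-permutation may have equal adjacent letters, so we must be able to expand an
arbitrary $H_x$ in our basis. Let $E(x)=\{i: x_i=x_{i+1}\}$. For $C\subseteq E(x)$, consider the
word whose $j$th letter is the pair
\[
\bigl(x_j,\ \#\{i\in C: i<j \text{ and } x_i=x_j\}\bigr).
\]
Order the pairs lexicographically, and let $x^C$ be the packing of this word. For example, if
$x=12112$, then $E(x)=\{3\}$ and $x^{\{3\}}=13123$.

\begin{lemma}\label{lem:straighten}
For every packed word $x$ we have
\[
H_x=\sum_{C\subseteq E(x)}H_{\red(x^C)},
\]
and $c(\red(x^C))=c(x)$ for every $C$.
\end{lemma}

\begin{proof}
Let $j<l$. The letters in positions $j$ and $l$ compare in the same way in $x$ and in $x^C$, with
one exception. If $x_j=x_i=x_l$ for some $i\in C$ with $j\le i<l$, then $x^C_j<x^C_l$. In
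particular $x^C\preceq x$ and $E(x^C)=E(x)\setminus C$. Moreover, $x_j>x_l$ if and only if
$x^C_j>x^C_l$, so $c(x^C)=c(x)$. Shrinking runs does not change the number of factors, and this
proves the second claim.

Any $w\preceq x$ has $w_i\le w_{i+1}$ for all $i\in E(x)$. Let $\mathcal W_C$ be the set of packed
words $w\preceq x$ for which this inequality is strict exactly when $i\in C$. For
$w\in\mathcal W_C$ and an exceptional pair $j<l$ as above, we have $w_j\le w_i<w_{i+1}\le w_l$. Hence
$w\preceq x^C$. Conversely, $w\preceq x^C$ implies that $w\preceq x$ and that $w_i<w_{i+1}$ for
$i\in C$. Therefore
\[
\mathcal W_C=\{w\preceq x^C:\ w \text{ is packed and } w_i=w_{i+1}\text{ for all } i\in E(x^C)\}.
\]
Deleting the positions $i+1$ with $i\in E(x^C)$ is a bijection from this set to the set of packed
words $w'\preceq\red(x^C)$, and it does not change $F_w$. So $\mathcal W_C$ contributes
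$H_{\red(x^C)}$ to $H_x$.
\end{proof}

\subsection{Antipode map for $\MMR$ and $\mMR$}

Fix an $\m$-permutation $u$ of length $n$. For nonempty $A,B\subseteq[n]$, write $A\searrow B$ if
$i<j$ and $u_i>u_j$ for all $i\in A$ and $j\in B$. This relation is transitive.

\begin{definition}\label{def:dissection}
A \emph{dissection} of $u$ is an ordered partition $\mathbf B=(B_1,\dots,B_k)$ of $[n]$ into nonempty
blocks such that
\begin{enumerate}
\item each union $B_1\cup\dots\cup B_j$ is a lower order ideal of $\Pi_u$,
\item each word $u|_{B_j}$ is indecomposable, and
\item there is no $j$ with $B_j\searrow B_{j+1}$.
\end{enumerate}
Put $u_{\mathbf B}=u|_{B_1}\ominus\dots\ominus u|_{B_k}$, regarded as a packed word. Let
$\kappa(u,v)$ be the number of pairs $(\mathbf B,C)$ such that $\mathbf B$ is a dissection of $u$,
$C\subseteq E(u_{\mathbf B})$, and $\red((u_{\mathbf B})^C)=v$.
\end{definition}

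\begin{theorem}\label{thm:MR}
The antipodes of $\MMR$ and $\mMR$ are given by the cancellation-free formulas
\[
S(H_u)=\sum_v(-1)^{c(v)}\kappa(u,v)\,H_v,\qquad
S(\mathcal M_v)=(-1)^{c(v)}\sum_u\kappa(u,v)\,\mathcal M_u,
\]
where $u$ and $v$ denote $\m$-permutations.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:H}, Takeuchi's formula \eqref{eq:takeuchi} applies and gives
\[
S(H_u)=\sum_{(A_1,\dots,A_r)}(-1)^r H_{u|_{A_1}}\cdots H_{u|_{A_r}},
\]
where the sum is over the ordered partitions that satisfy condition (1). We collect terms by
merging blocks, in the spirit of \cite{BS}.

The factorization of $u|_{A_i}$ splits $A_i$ uniquely into sets $B\searrow B'\searrow\cdots$ on
which $u$ is indecomposable. Replace each $A_i$ by this sequence of sets. Elements of different sets
in one sequence are incomparable in $\Pi_u$, so the resulting ordered partition
$\mathbf B=(B_1,\dots,B_k)$ satisfies (1) and (2). The product
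$H_{u|_{A_1}}\cdots H_{u|_{A_r}}$ equals $H_{u_{\mathbf B}}$.

Now fix $\mathbf B$ satisfying (1) and (2), and let $Z=\{j: B_j\searrow B_{j+1}\}$. Since $\searrow$
is transitive, the ordered partitions that lead to $\mathbf B$ are obtained by choosing any
$Y\subseteq Z$ and merging $B_j$ with $B_{j+1}$ for each $j\in Y$. Their signs add up to
$\sum_{Y\subseteq Z}(-1)^{k-|Y|}$. This is $(-1)^k$ if $Z$ is empty and zero otherwise. As
$k=c(u_{\mathbf B})$, we conclude that
\[
S(H_u)=\sum_{\mathbf B}(-1)^{c(u_{\mathbf B})}H_{u_{\mathbf B}},
\]
summed over the dissections of $u$. Lemma~\ref{lem:straighten} now gives the first formula, and
\eqref{eq:transpose} gives the second.
\end{proof}

\begin{example}\label{ex:three}
Put $a=H_1$ and $b=H_{12}$, so that $S(a)=-a$ and $S(b)=a^2-b$. The dissections of $u=121$, with bars
between the blocks of positions, are $123$, $12|3$, $13|2$ and $1|3|2$. The words $u_{\mathbf B}$ are
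$121$, $231$, $221$ and $321$, and $H_{221}=H_{231}+H_{21}$. Thus
\[
S(H_{121})=-H_{121}+2H_{231}+H_{21}-H_{321}=-H_{121}+2ba+a^2-a^3 .
\]
For the other indecomposable $\m$-permutations of length three we find
\begin{align*}
S(H_{212})&=-H_{212}+2ab+a^2-a^3, & S(H_{132})&=-H_{132}+2ba-a^3,\\
S(H_{123})&=-H_{123}+ab+ba-a^3, & S(H_{213})&=-H_{213}+2ab-a^3.
\end{align*}
\end{example}

When $u$ and $v$ are permutations, the formulas of Proposition~\ref{prop:H} are also those of the
basis dual to the monomial basis of Aguiar and Sottile, by the same proof. In that case the numbers
$\kappa(u,v)$ are therefore the coefficients of their antipode formula \cite[Section~5]{AS}.

\subsection{Ribbons and signs}

For a composition $\alpha$ of $n\geq1$, let $\tilde R_\alpha$ be the sum of the $F_u$ over the
$\m$-permutations $u$ of length $n$ with descent composition $\alpha$. Together with $1$, these
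elements form a basis of $\MNSym$, dual to the multi-fundamental basis of $\mQSym$. Encode $\alpha$
by the word $z$ of length $n-1$ that has the letter $\mathsf d$ at each descent and the letter
$\mathsf u$ elsewhere. Write $\tilde R_\alpha=[z]$, and extend this notation linearly to
$z\in\Z\langle\mathsf u,\mathsf d\rangle$. The product rule \cite[Proposition~8.1]{LP} becomes
\[
[y][z]=[y\,\mathsf e\,z],\qquad\text{where } \mathsf e=\mathsf u+\mathsf d+1.
\]
Transposing a ribbon reverses its word and exchanges $\mathsf u$ with $\mathsf d$, while merging two
adjacent boxes deletes a letter. Patrias's formula for $\MNSym$ therefore takes the following form.
Her formula for $\mQSym$ is its transpose.

\begin{corollary}[{\cite[Theorem~4.6]{Pa}}]
Let $\tau$ be the anti-automorphism of $\Z\langle\mathsf u,\mathsf d\rangle$ with
$\tau(\mathsf u)=-(\mathsf d+1)$ and $\tau(\mathsf d)=-(\mathsf u+1)$. Then $S[z]=-[\tau(z)]$.
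\end{corollary}

\begin{proof}
Note that $\tau(\mathsf u)=\mathsf u-\mathsf e$ and $\tau(\mathsf e)=-\mathsf e$. We have
$[\mathsf u^{n-1}]=H_{12\cdots n}$, and the dissections of $12\cdots n$ are the ways of cutting $[n]$
into consecutive intervals. Theorem~\ref{thm:MR} gives
$S[\mathsf u^{n-1}]=-[(\mathsf u-\mathsf e)^{n-1}]$, as required. If the claim holds for $y$ and $z$,
then $S[y\,\mathsf e\,z]=[\tau(z)][\tau(y)]=-[\tau(y\,\mathsf e\,z)]$. Hence it holds for all
monomials in $\mathsf u$ and $\mathsf e$, and these span.
\end{proof}

In particular, $(-1)^{n}S(\tilde R_\alpha)$ is a nonnegative combination of ribbons. We next show
that this sign rule does not extend to $\MMR$. Let $V_n$ be the $\mathbb Q$-span of the $F_u$ with
$u$ of length at most $n$, and let $\deg x$ be the least $n$ with $x\in V_n$.

\begin{proposition}\label{prop:nogo}
Let $\mathcal B$ be a basis of $V_3$ whose elements are nonnegative combinations of the $F_u$. Then
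there is an $x\in\mathcal B$ such that $(-1)^{\deg x}S(x)$ is not a nonnegative combination of
$\mathcal B$.
\end{proposition}

\begin{proof}
In the notation of Example~\ref{ex:three}, let
\[
z=ab-ba=F_{213}+F_{312}+F_{212}-F_{132}-F_{231}-F_{121}.
\]
By that example, $S^2$ fixes $H_{123}$ and all products of $a$ and $b$. It adds $2z$ to $H_{121}$
and $H_{132}$, and it subtracts $2z$ from $H_{212}$ and $H_{213}$. So there are $x\in\mathcal B$ and
$\gamma\ne0$ such that $S^{2m}(x)=x+m\gamma z$ for all $m\ge0$. For large $m$, this element has a
negative coefficient at a word of length three. But if the proposition were false, then $-S$ would
preserve the cone in $V_3/V_2$ spanned by the images of $\mathcal B$, and no element of that cone has
a negative coefficient.
\end{proof}

\section{The Hopf algebras of an affine Grassmannian}\label{sec:Gr}

\subsection{Schubert bases and Hopf structure}

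Let $\mathbf G$ be a simple, simply connected complex algebraic group with maximal torus $T$ and
affine Grassmannian $\Gr$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\theta$ the highest
root, $Q^\vee$ the coroot lattice, $W$ the Weyl group and $w_0$ its longest element. The affine Weyl
group $W_\af=\{t_\xi w:\xi\in Q^\vee,\ w\in W\}$ is a Coxeter group with generators
$s_0=t_{\theta^\vee}s_\theta$ and $s_1,\dots,s_r$. We write $\ell$ for its length function and $\le$
for the Bruhat order. Let $W^0$ be the set of $v\in W_\af$ with $vs_i>v$ for all $i\ne0$.

The group $W_\af$ acts on the weight lattice $X_\af$ of the untwisted affine Kac--Moody algebra.
This lattice contains the root lattice $Q_\af=\bigoplus_{i=0}^r\Z\alpha_i$ and the fundamental
weights $\Lambda_0,\dots,\Lambda_r$. Put $\rho=\Lambda_0+\dots+\Lambda_r$. Let $\mathbb K$ be the
twisted group algebra of $W_\af$ over the fraction field of $\Z[X_\af]$, so that
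$v\,e^\mu=e^{v\mu}v$. Following \cite{KK,LSS}, define
\[
T_i=(1-e^{\alpha_i})^{-1}(s_i-1)\in\mathbb K\qquad(0\le i\le r).
\]
These elements satisfy the braid relations and $T_i^2=-T_i$. For $v\in W_\af$, let $T_v$ be the
product of the $T_i$ along any reduced word for $v$.

Let $R=R(T)$ be the group ring of the weight lattice of $\mathbf G$, and let $\mathbb F$ be its
fraction field. Let $V=\bigoplus_{\xi\in Q^\vee}\mathbb F\,t_\xi$ be the group algebra of $Q^\vee$.
Define a linear map $\cl$ on $Q_\af$ by $\cl(\alpha_0)=-\theta$ and $\cl(\alpha_i)=\alpha_i$ for
$i\neq0$. It satisfies $\cl(t_\xi w\gamma)=w\cl(\gamma)$, and it is nonzero on every real root.
Hence the subring $\mathbb K'$ of $\mathbb K$ generated by $W_\af$, the $e^\gamma$ with
$\gamma\in Q_\af$, and the $(1-e^\beta)^{-1}$ with $\beta$ a real root acts on $V$ by
\[
t_\xi w\cdot(f\,t_\zeta)=w(f)\,t_{\xi+w\zeta},\qquad
e^\gamma\cdot(f\,t_\zeta)=e^{\cl(\gamma)}f\,t_\zeta .
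\]

\begin{definition}
For $v\in W_\af$, let $k_v=T_v\cdot1\in V$.
\end{definition}

Since $T_i\cdot 1=0$ for $i\ne0$, we have $k_v=0$ unless $v\in W^0$.

\begin{theorem}[{\cite[Section~5]{LSS}}]\label{thm:LSS}
The elements $k_v$ with $v\in W^0$ form a basis of an $R$-subalgebra of $V$. It is a Hopf algebra
over $R$ under the $\mathbb F$-linear maps $\Delta(t_\xi)=t_\xi\otimes t_\xi$, $\epsilon(t_\xi)=1$ and
$S(t_\xi)=t_{-\xi}$. This Hopf algebra is isomorphic to the equivariant $K$-homology $K_T(\Gr)$.
The continuous basis of the equivariant $K$-theory $K^T(\Gr)$ dual to $\{k_v\}$ consists of the
classes $\OO^u$ of the structure sheaves of the Schubert varieties of finite codimension.
\end{theorem}

In \cite{LSS}, the Schubert class indexed by $v$ is an element of the twisted group algebra of
$W_\af$ over $\mathbb F$. It is an $\mathbb F$-linear combination of translations, and it has the
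form $T_v+\sum_{x\notin W^0}c_xT_x$ with $c_x\in R$. Letting both expressions act on $1\in V$ shows
that it is our $k_v$.

Setting every $e^\mu$ equal to $1$ gives the non-equivariant Hopf algebras $K_*(\Gr)$ and
$K^*(\Gr)$ over $\Z$. We write $g_v$ and $G_u$ for the images of $k_v$ and $\OO^u$.

\subsection{Lakshmibai--Seshadri paths}

Every cover in the Bruhat order has the form $x\lessdot xs_\beta$ for a unique positive real root
$\beta$. We call the positive integer $\langle\rho,\beta^\vee\rangle$ the \emph{height} of the cover.
The following are the Lakshmibai--Seshadri paths of shape $\rho$ \cite{Li}.

\begin{definition}\label{def:path}
A \emph{path} $p$ consists of elements $x_1>x_2>\dots>x_m$ of $W_\af$, with $m\geq1$, and rational
numbers $0=a_0<a_1<\dots<a_m=1$ with the following property. For $1\le j<m$, there is a saturated
chain from $x_{j+1}$ up to $x_j$ in which every cover has a height $h$ with $a_jh\in\Z$. We put
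\[
\iota(p)=x_1,\qquad\phi(p)=x_m,\qquad p(1)=\sum_{j=1}^m(a_j-a_{j-1})\,x_j\rho .
\]
Let $N(u,v)$ be the number of paths with $\phi(p)=u$ and $\iota(p)=v$.
\end{definition}

We call $a_1,\dots,a_{m-1}$ the \emph{times} of $p$. The saturated chains are not part of the data.
Only finitely many paths have a given $\iota(p)$, and the condition on heights ensures that
$\rho-p(1)\in Q_\af$.

\begin{lemma}\label{lem:stay}
If $\phi(p)\in W^0$, then all of the chains in Definition~\ref{def:path} lie in $W^0$. If
$\phi(p)=1$, then $\iota(p)=1$.
\end{lemma}

\begin{proof}
Since the times lie strictly between $0$ and $1$, no cover of height one can be used. These are
the covers $x\lessdot xs_i$, and the second claim follows. Suppose that $x\lessdot y$ with
$x\in W^0$ and $y\notin W^0$. Choose $i\ne0$ with $ys_i<y$. As $xs_i>x$, the lifting property of the
Bruhat order gives $x\le ys_i$. Comparing lengths, we see that $y=xs_i$, so this cover cannot be used.
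\end{proof}

\begin{example}\label{ex:paths}
Let $\mathbf G=SL_3$ and $v=s_1s_2s_0$. The cover $s_2s_0\lessdot v$ has root
$2\alpha_0+\alpha_1+\alpha_2$ and height four. The covers $s_1s_0\lessdot v$, $s_0\lessdot s_1s_0$ and
$s_0\lessdot s_2s_0$ have height two. Hence $N(s_2s_0,v)=3$ and $N(s_1s_0,v)=1$. We also have
$N(s_0,v)=2$, from the path $v>s_0$ with time $\frac12$ and the path $v>s_2s_0>s_0$ with times
$\frac14,\frac12$.
\end{example}

We will use the following Chevalley formula. It is the case $\lambda=\rho$ of a theorem that is due
to Pittie and Ram \cite{PR} in finite type and to Lenart and Shimozono for Kac--Moody algebras.

\begin{theorem}[{\cite[Theorem~3.2]{LS}}]\label{thm:chevalley}
For every $v\in W_\af$, the following identity holds in $\mathbb K$:
\[
T_v\,e^\rho=\sum_{p:\ \iota(p)=v}e^{p(1)}\sum_{z\le\phi(p)}T_z .
\]
\end{theorem}

\section{Antipode results for affine Grassmannians}\label{sec:anti}

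\subsection{A factorization of the antipode}

For a weight or coweight $\mu$ of $\mathbf G$, put $\mu^*=-w_0\mu$. Define $i^*$ by
$\alpha_{i^*}=\alpha_i^*$ for $i\ne0$, and put $0^*=0$. Then $s_i\mapsto s_{i^*}$ extends to an
involutive automorphism $v\mapsto v^*$ of $W_\af$ that preserves the length, the Bruhat order and
$W^0$. Define ring involutions $\Omega$ and $D$ of $V$ by
\[
\Omega(e^\mu t_\xi)=e^{\mu^*}t_{\xi^*},\qquad D(e^\mu t_\xi)=e^{-\mu}t_\xi .
\]
The map $\Omega$ is an equivariant version of Morse's conjugation of $K$-$k$-Schur functions
\cite{Mo}, and $D$ plays the role of duality for sheaves.

\begin{lemma}\label{lem:factor}
For $v\in W^0$ we have $S(k_v)=w_0\cdot D(k_{v^*})$.
\end{lemma}

\begin{proof}
The maps $S$ and $w_0D\Omega$ are ring automorphisms of $V$. They are equal because
\[
w_0\cdot D\Omega(e^\mu t_\xi)=w_0\cdot(e^{w_0\mu}t_{-w_0\xi})=e^\mu t_{-\xi}.
\]
Since $\theta^*=\theta$, we have $\Omega s_i\Omega=s_{i^*}$ and $\Omega T_i\Omega=T_{i^*}$ as
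operators on $V$ for all $i$, including $i=0$. Therefore $\Omega(k_v)=k_{v^*}$.
\end{proof}

We now expand $D$ and $w_0$ in the Schubert basis. Identity \eqref{eq:bar} in the next proof is an
algebraic form of the known relation between duals of structure sheaves and ideal sheaves of
boundaries; see \cite{KK,Br}.

\begin{lemma}\label{lem:D}
For $v\in W^0$ we have
\[
D(k_v)=\sum_{p:\ \iota(p)=v}(-1)^{\ell(\phi(p))}\,e^{\cl(\rho-p(1))}\,k_{\phi(p)} .
\]
\end{lemma}

\begin{proof}
Let $a\mapsto\overline a$ be the ring involution of $\mathbb K$ that fixes $W_\af$ and sends $e^\mu$
to $e^{-\mu}$. Put $y_i=1+T_i=(1-e^{\alpha_i})^{-1}(s_i-e^{\alpha_i})$. The product $T_zy_i$ equals
$T_z+T_{zs_i}$ if $zs_i>z$, and it is zero otherwise. By induction and the lifting property, the
product of the $y_i$ along a reduced word for $x$ is $y_x=\sum_{z\le x}T_z$.

Since $e^\rho s_ie^{-\rho}=e^{\alpha_i}s_i$, we have
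\[
e^\rho y_ie^{-\rho}=(1-e^{\alpha_i})^{-1}e^{\alpha_i}(s_i-1)=-\overline{T_i}.
\]
Multiplying along a reduced word gives
\begin{equation}\label{eq:bar}
e^\rho y_xe^{-\rho}=(-1)^{\ell(x)}\,\overline{T_x}.
\end{equation}
Now multiply the identity of Theorem~\ref{thm:chevalley} on the right by $e^{-\rho}$, substitute
\eqref{eq:bar}, and apply the involution. The result is
\[
\overline{T_v}=\sum_{p:\ \iota(p)=v}(-1)^{\ell(\phi(p))}\,e^{\rho-p(1)}\,T_{\phi(p)} .
\]
Every factor in this identity lies in $\mathbb K'$, so we may let both sides act on $1\in V$. The
map $D$ commutes with the action of $W_\af$, and hence $D(a\cdot1)=\overline a\cdot1$ for all
$a\in\mathbb K'$. This proves the lemma.
\end{proof}

Fix a reduced word $w_0=s_{i_1}\cdots s_{i_L}$, and let
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. The roots $\beta_1,\dots,\beta_L$ are the positive
roots of $\mathbf G$. For $x\in W_\af$, let $s_i\circ x$ be the longer of $x$ and $s_ix$. For a subset
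$J=\{j_1<\dots<j_m\}$ of $[L]=\{1,\dots,L\}$, put
\[
J\circ x=s_{i_{j_1}}\circ(\cdots\circ(s_{i_{j_m}}\circ x)\cdots).
\]
The next lemma is a form of the localization formula of Graham and Willems; see
\cite[Section~2]{LSS}.

\begin{lemma}\label{lem:w0}
For $x\in W_\af$ we have
\[
w_0\cdot(-1)^{\ell(x)}k_x=\sum_{J\subseteq[L]}(-1)^{\ell(J\circ x)}
\prod_{j\in J}(e^{\beta_j}-1)\ k_{J\circ x}.
\]
\end{lemma}

\begin{proof}
Put $z_j=s_{i_1}\cdots s_{i_j}$. From $s_i=1+(e^{\alpha_i}-1)(-T_i)$ we get
\[
z_j=z_{j-1}+(e^{\beta_j}-1)\,z_{j-1}(-T_{i_j}).
\]
By induction, $w_0=\sum_J\prod_{j\in J}(e^{\beta_j}-1)\prod_{j\in J}(-T_{i_j})$, where the last product
is taken in increasing order of $j$. It remains to note that $-T_i$ sends $(-1)^{\ell(x)}k_x$ to
$(-1)^{\ell(s_i\circ x)}k_{s_i\circ x}$, because $T_i^2=-T_i$.
\end{proof}

\subsection{Antipode map}

\begin{definition}
For a path $p$ and a subset $J\subseteq[L]$, let
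\[
\wt(p,J)=e^{w_0\cl(\rho-p(1))}\prod_{j\in J}(e^{\beta_j}-1)\in R.
\]
For $u,v\in W^0$, let $N_T(u,v)$ be the sum of $\wt(p,J)$ over all pairs $(p,J)$ with $\iota(p)=v$
and $J\circ\phi(p)=u$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mathbf G$ be any simple, simply connected group, and let $u$ and $v$ denote elements of $W^0$.
\begin{itemize}
\item[(a)] In $K_T(\Gr)$ and $K^T(\Gr)$ we have
\[
S(k_v)=\sum_u(-1)^{\ell(u)}N_T(u,v^*)\,k_u,\qquad
S(\OO^u)=(-1)^{\ell(u)}\sum_vN_T(u,v^*)\,\OO^v .
\]
\item[(b)] In $K_*(\Gr)$ and $K^*(\Gr)$ we have
\[
S(g_v)=\sum_u(-1)^{\ell(u)}N(u,v^*)\,g_u,\qquad
S(G_u)=(-1)^{\ell(u)}\sum_vN(u,v^*)\,G_v .
\]
\end{itemize}
As sums over pairs $(p,J)$ in \textup{(a)} and over paths in \textup{(b)}, these formulas are
cancellation-free.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:factor} and \ref{lem:D},
\[
S(k_v)=\sum_{p:\ \iota(p)=v^*}e^{w_0\cl(\rho-p(1))}\
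\Bigl(w_0\cdot(-1)^{\ell(\phi(p))}k_{\phi(p)}\Bigr).
\]
Apply Lemma~\ref{lem:w0} to each term, and recall that $k_u=0$ for $u\notin W^0$. This gives the
first formula in (a). When every $e^\mu$ is set equal to $1$, the weight $\wt(p,J)$ becomes $1$ if
$J$ is empty and $0$ otherwise. This gives the first formula in (b). The other two formulas follow
from \eqref{eq:transpose}.

In each formula the sign of a term depends only on $u$. The ring homomorphism $R\to\mathbb R$ given
by $e^\mu\mapsto\exp\langle\mu,\xi\rangle$, with $\xi$ regular and dominant, sends every $\wt(p,J)$ to
a positive number. So no nonempty collection of terms adds up to zero.
\end{proof}

\begin{example}
Let $\mathbf G=SL_2$, and put $q=e^{\alpha_1}$ and $t=t_{\alpha_1^\vee}$. There is one path with
$\iota(p)=s_0$, and it has $\rho-p(1)=\alpha_0$. The two choices of $J$ give
\[
S(k_{s_0})=-q\,k_{s_0}+q(q-1)\,k_{s_1s_0}.
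\]
Indeed, $k_{s_0}=(t-1)/(1-q^{-1})$, and the right side is $-q\,s_1\cdot k_{s_0}=(t^{-1}-1)/(1-q^{-1})$.
\end{example}

There is a second Schubert basis of $K_T(\Gr)$. It consists of the structure sheaves
$\OO_v=\sum_{y\le v}k_y$ of the finite-dimensional Schubert varieties \cite{LLMS}. Its antipode is
also cancellation-free.

\begin{corollary}
For $u,v\in W^0$, the coefficient of $\OO_u$ in $S(\OO_v)$ is
\[
(-1)^{\ell(u)}\sum_{x,y} N_T(x,y^*).
\]
The sum is over $x,y\in W^0$ such that $y\le v$, $u\le x$, and the whole interval $[u,x]$ of $W_\af$
lies in $W^0$.
\end{corollary}

\begin{proof}
By a theorem of Deodhar \cite[Section~2.7]{BB}, the M\"obius function of $W^0$ takes the value
$(-1)^{\ell(x)-\ell(u)}$ on $u\le x$ if $[u,x]\subseteq W^0$, and the value zero otherwise. Expand
$S(\OO_v)=\sum_{y\le v}S(k_y)$ by Theorem~\ref{thm:main}, and rewrite each $k_x$ by M\"obius inversion.
\end{proof}

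\subsection{The nonzero coefficients}

We have $S(k_1)=k_1$. By Lemma~\ref{lem:stay}, $k_1$ does not occur in $S(k_v)$ for $v\ne1$. The
next theorem decides which of the other coefficients in Theorem~\ref{thm:main} vanish.

\begin{theorem}\label{thm:support}
Let $u,v\in W^0$ with $u\neq1$.
\begin{itemize}
\item[(a)] $N(u,v)\ne0$ if and only if $u\le v$.
\item[(b)] $N_T(u,v)\ne0$ if and only if the shortest element of the coset $Wu$ is at most $v$.
\end{itemize}
\end{theorem}

\begin{proof}
In (a) the condition is clearly necessary, and $N(v,v)=1$. Suppose that $u<v$. We construct a path
from a lexicographic reflection order, a device also used in \cite{LS}.

A \emph{reflection order} is a total order on the positive real coroots in which any coroot that is
a positive linear combination of two others lies between them. Dyer \cite[Proposition~4.3]{Dy}
proved that, for any reflection order, there is a saturated chain
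\[
u\lessdot us_{\gamma_1}\lessdot\dots\lessdot us_{\gamma_1}\cdots s_{\gamma_m}=v
\]
in which $\gamma_1^\vee,\dots,\gamma_m^\vee$ is increasing. Order the positive real coroots
$\gamma^\vee$ by decreasing lexicographic order of the vectors
\[
\frac{1}{\langle\rho,\gamma^\vee\rangle}
\bigl(\langle\Lambda_0,\gamma^\vee\rangle,\dots,\langle\Lambda_r,\gamma^\vee\rangle\bigr).
\]
Distinct coroots have distinct vectors, and a positive combination of coroots gives a convex
combination of vectors. So this is a reflection order.

Let $a(\gamma)\in[0,1]$ be the first coordinate of the vector. In Dyer's chain we have
$a(\gamma_1)\ge\dots\ge a(\gamma_m)$. Since $u\in W^0$ and $u\ne1$, we have $us_0<u$. Thus
$\gamma_1\ne\alpha_0$, which means that $a(\gamma_1)<1$. Since $v\in W^0$ and $vs_{\gamma_m}<v$, we
have $s_{\gamma_m}\notin W$, which means that $a(\gamma_m)>0$. Finally,
$a(\gamma)\langle\rho,\gamma^\vee\rangle$ is always an integer. Cut the chain into maximal segments on
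which $a$ is constant, and read it from the top. The endpoints of the segments, with the values of
$a$ as times, form a path from $v$ to $u$. This proves (a).

For (b), let $x$ be the shortest element of $Wu$. If a pair $(p,J)$ contributes to $N_T(u,v)$, then
$\phi(p)\in Wu$, and so $x\le\phi(p)\le v$. Conversely, suppose that $x\le v$. Write $u=zx$ with
$z\in W$, so that $\ell(u)=\ell(z)+\ell(x)$. Then $x\in W^0$, and $x\ne1$ because $u\notin W$. By (a)
there is a path $p$ from $v$ to $x$. Choose $J$ to be the set of positions of a reduced subword for
$z$ in $s_{i_1}\cdots s_{i_L}$. Then $J\circ x=u$, so $(p,J)$ contributes to $N_T(u,v)$. There is no
cancellation, and therefore $N_T(u,v)\ne0$.
\end{proof}

In particular, $S(G_u)$ is an infinite sum for every $\mathbf G$ and every $u\ne1$. The finite
linear combinations of the $G_u$ are thus never closed under the antipode, as Patrias observed for
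the stable Grothendieck polynomials.

\subsection{$K$-$k$-Schur functions and restricted plane partitions}

Let $\mathbf G=SL_{k+1}$, and read the indices of the $s_i$ modulo $k+1$, so that $s_i^*=s_{-i}$. The
elements of $W^0$ are indexed by the partitions $\lambda=(\lambda_1,\dots,\lambda_l)$ with
$\lambda_1\le k$, through
\[
x_\lambda=(s_{\lambda_l-l}\cdots s_{1-l})\cdots(s_{\lambda_2-2}\cdots s_{-1})(s_{\lambda_1-1}\cdots s_0).
\]
By \cite[Theorem~7.17]{LSS}, there is a Hopf isomorphism from $K_*(\Gr)$ to the algebra
$\Z[h_1,\dots,h_k]$ of symmetric functions that sends $g_{x_\lambda}$ to the $K$-$k$-Schur function
$g^{(k)}_\lambda$. The dual isomorphism sends the $G_u$ to the affine stable Grothendieck
polynomials. So Theorem~\ref{thm:main}(b) gives the antipode of both families.

\begin{example}
Let $k=2$. Since $x_{(2,1)}^*=s_1s_2s_0=x_{(1,1,1)}$, Example~\ref{ex:paths} gives
\[
S(g^{(2)}_{(2,1)})=-g^{(2)}_{(1,1,1)}+3g^{(2)}_{(1,1)}+g^{(2)}_{(2)}-2g^{(2)}_{(1)} .
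\]
From left to right, these five functions are $(1+h_1)h_2$, $(1+h_1)(e_2+h_1)$, $e_2+h_1$, $h_2$ and
$h_1$. Both sides equal $(1-h_1)e_2$.
\end{example}

We finish by showing that Theorem~\ref{thm:main} contains \eqref{eq:patrias}. For the box $b$ in
row $i$ and column $j$, put $d(b)=i+j-1$. A \emph{restricted plane partition} of shape $\lambda/\mu$
is a filling of its boxes by integers $m_b$ that weakly decrease along rows and down columns and
satisfy $1\le m_b\le d(b)-1$. In \cite{Pa} the upper bound is imposed only at the outer corners of
$\mu$, but it then holds at every box by monotonicity. Let $P^\mu_\lambda$ be the number of these
fillings, with $P^\mu_\lambda=0$ if $\mu\not\subseteq\lambda$.

\begin{proposition}\label{prop:rpp}
Suppose that $\lambda$ has $l$ rows and that $\lambda_1+l\le k+1$. Then
$N(x_\mu,x_\lambda)=P^\mu_\lambda$ for all $x_\mu\in W^0$.
\end{proposition}

\begin{proof}
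The generators $s_{1-l},\dots,s_{\lambda_1-1}$ generate a copy of the symmetric group on
$\{1-l,\dots,\lambda_1\}$, in which $s_i$ exchanges $i$ and $i+1$. The elements of $W^0$ below
$x_\lambda$ are the Grassmannian permutations $x_\nu$ with $\nu\subseteq\lambda$, and they are ordered
by inclusion. For $1\le i\le l$ and $1\le j\le\lambda_1$ they satisfy
\[
x_\nu(1-i)=\nu_i+1-i,\qquad x_\nu(j)=j-\nu^t_j .
\]
Adding the box $b$ in row $i$ and column $j$ therefore multiplies $x_\nu$ on the right by the
transposition of $1-i$ and $j$. The root of this cover is $\alpha_{1-i}+\dots+\alpha_{j-1}$, and its
height is $d(b)$.

By Lemma~\ref{lem:stay}, a path from $x_\lambda$ to $x_\mu$ is now a chain
$\lambda=\nu^1\supsetneq\dots\supsetneq\nu^m=\mu$ with times $0<a_1<\dots<a_{m-1}<1$ such that
$a_jd(b)\in\Z$ for all $b\in\nu^j/\nu^{j+1}$. Write $a_j$ in the boxes of $\nu^j/\nu^{j+1}$. This is
a bijection onto the fillings of $\lambda/\mu$ by fractions $m_b/d(b)$, with $1\le m_b\le d(b)-1$,
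that weakly decrease along rows and down columns. If $b'$ is directly to the right of $b$ or
directly below it, then $d(b')=d(b)+1$. Since $0<m_b/d(b)<1$, we have
\[
\frac{m_{b'}}{d(b)+1}\le\frac{m_b}{d(b)}\quad\Longleftrightarrow\quad
m_{b'}\le m_b+\frac{m_b}{d(b)}\quad\Longleftrightarrow\quad m_{b'}\le m_b .
\]
So the fractions decrease exactly when their numerators form a restricted plane partition.
\end{proof}

Under the hypothesis of Proposition~\ref{prop:rpp} we have $x_\lambda^*=x_{\lambda^t}$, and
$g^{(k)}_\lambda$ is the dual stable Grothendieck polynomial $g_\lambda$ \cite{BMS}. The hypothesis
passes to $\lambda^t$ and to its subpartitions. For any $\lambda$ we may therefore take $k$ large in
Theorem~\ref{thm:main}(b) and obtain
\[
S(g_\lambda)=\sum_\mu(-1)^{|\mu|}P^\mu_{\lambda^t}\,g_\mu
\]
in $\MSym$. Since $P^\mu_{\lambda^t}=P^{\mu^t}_\lambda$, the transpose of this formula is
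\eqref{eq:patrias}, which is \cite[Theorem~8.8(a)]{Pa}.

\begin{example}
There are two restricted plane partitions of shape $(3,2)/(2)$. Both have $1,1$ in the second row,
and the entry in the first row is $1$ or $2$. The first corresponds to the path
$(3,2)\supset(2,1)\supset(2)$ with times $\frac13,\frac12$. The second corresponds to the path
$(3,2)\supset(3,1)\supset(3)\supset(2)$ with times $\frac13,\frac12,\frac23$.
\end{example}

\end{document}
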